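\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M_G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathsf{top}}}
\DeclareMathOperator{\env}{env}

\begin{document}

\title[Symbolic extensions of amenable group actions]{A short proof of the Symbolic Extension Entropy Theorem for amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Symbolic Extension Entropy Theorem of Boyle and Downarowicz determines how much entropy it costs to represent a dynamical system as a factor of a subshift. We give a short, self-contained proof of this theorem for every countably infinite amenable group:
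\begin{quote}
\emph{For an action of finite entropy on a compact metric space, the extension entropy functions of symbolic extensions are exactly the finite affine superenvelopes of the entropy structure.}
\end{quote}
Downarowicz and Zhang proved this for amenable groups that are residually finite or have the comparison property. Glasner and Liu have recently established comparison for all amenable groups. Our proof uses neither comparison nor any earlier tiling theorem. It has two ingredients: a subshift of entropy zero from which arbitrarily invariant tilings can be read, and an embedding lemma over such a subshift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A \emph{symbolic extension} of a topological dynamical system $X$ is a subshift $Y$ over a finite alphabet, together with a factor map $\pi:Y\to X$. It describes every orbit of $X$ exactly, using finitely many symbols. The cost of this description above an invariant measure $\mu$ is given by the \emph{extension entropy function}
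$$
h^\pi(\mu)=\sup\{h(\nu):\nu\text{ is invariant and }\pi\nu=\mu\}.
$$
This cost may be forced to exceed $h(\mu)$, and some systems of finite entropy have no symbolic extension at all \cite{BFF}. For actions of $\mathbb Z$, Boyle and Downarowicz \cite{BD} found all the functions $h^\pi$ that occur. They are the finite affine superenvelopes of the entropy structure, an invariant which records how entropy emerges at finer and finer scales \cite{D0,D1}.

Downarowicz and Zhang \cite{DZ} extended the theorem to countable amenable groups. Their construction runs along a hierarchy of exact F\o lner tilings from \cite{DHZ}, and the extension has to remember the whole hierarchy. For a general group they obtained \emph{quasi-symbolic} extensions, in which the hierarchy is attached to a subshift as an extra coordinate. They obtained symbolic extensions for residually finite groups and for groups with the comparison property, which they verified for subexponential groups. Glasner and Liu \cite[Theorem~A]{GL} have since proved that every countably infinite amenable group has the comparison property.

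The theorem is therefore known for all these groups. However, the only proof we are aware of is long. It combines the tiling theory of \cite{DHZ,DH}, the tiled entropy, oracles and encoded quasitilings of \cite{DZ}, and the comparison theorem of \cite{GL}.

\subsection{Subject of the paper}
We prove the theorem directly, with genuine symbolic extensions, for every countably infinite amenable group (Theorem~\ref{main}). The quasi-symbolic version follows at once. The hard direction takes two steps.

First we construct one subshift $W$ of entropy zero from which arbitrarily invariant exact tilings can be read by block codes. The obstacle, explained in \cite[Section~7.3]{DZ}, is that a quasitiling is completed to a tiling by the marriage theorem. This theorem is not local, and it may produce too many shapes to record. We avoid recording shapes. We pack the group using a single F\o lner set $F$, so that each uncovered point has only polynomially many (in $|F|$) tiles to choose from. Then we attach the uncovered points to tiles in batches. A batch needs one pointer of $O(\log|F|)$ bits, and it has room for a number of bits of order $|F|^{1/5}$.

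Next we multiply the system by $W$, so that all tilings are known from the start. We add free digits to a sequence of symbolic factors $X_k$, obtaining subshifts $Z_k$ whose extension entropy functions decrease strictly to the prescribed superenvelope. The strict decrease alone gives embeddings $Z_k\hookrightarrow Z_{k-1}$, and the desired extension is $\bigcap_kZ_k$. Each embedding uses one tiling, and the tilings need not be related to each other.

Several ideas are borrowed. The scheme of nested subshifts governed by continuous majorants is that of \cite{BD}, and our inequality \eqref{count} takes the place of the oracle condition. The easy direction follows \cite{BD,DZ}. The embedding lemma is a relative form of Krieger's theorem \cite{Kr} (see \cite{Bl} for amenable groups). Its counting argument is the one of Misiurewicz \cite{Mi}, in the relative setting of \cite{LeW}. Greedy packing goes back to Ornstein and Weiss \cite{OW}, and it is carried out in finitely many rounds in \cite{DH}. Completing a packing by the marriage theorem is the idea of \cite{DHZ}, and rounding fractional assignments by matchings is familiar from scheduling \cite{ST}. Handing a spare ternary digit from one level to the next is taken from \cite[Section~7.1]{DZ}. Lowering the entropy of a shift of finite type by restricting the fillings of tiles is a known device; see \cite{Ba,BMP}.

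\subsection{Organization of the paper}
Section~\ref{s2} collects the preliminaries. Section~\ref{s3} states the main theorem and proves its easy direction. Section~\ref{s4} constructs $W$, and Section~\ref{s5} proves the hard direction. Apart from textbook ergodic theory, these proofs quote only Hall's marriage theorem, Shearer's inequality and the Hahn--Banach theorem.

For a space that is not zero-dimensional, the very definition of the entropy structure presupposes a principal zero-dimensional extension. Its existence is due to Huczek \cite{Hu}. For completeness, Appendix~A deduces it from the existence of $W$.

\section{Preliminaries on amenable group actions}\label{s2}

\subsection{Subshifts and block codes}
Throughout, $G$ is a countably infinite amenable group with unit $e$, and $K$ denotes a finite subset of $G$ containing $e$. We write $\N=\{1,2,\dots\}$ and take logarithms to base $2$. Fix an enumeration of $G$. The \emph{first point of $Dg$ in $R$} is $dg$, where $d$ is the earliest element of $D$ with $dg\in R$.

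A \emph{system} is a nonempty compact metrizable space on which $G$ acts by homeomorphisms. A continuous equivariant map is a \emph{factor map} if it is onto, and an \emph{embedding} if it is injective. The compact convex set of invariant Borel probability measures on $X$ is denoted by $\M(X)$. A factor map $Y\to X$ induces a continuous affine surjection $\M(Y)\to\M(X)$.

For a finite alphabet $\Lambda$, the group acts on $\Lambda^G$ by $(gx)_f=x_{fg}$. We identify $x|_{Fg}$ with the block $(gx)|_F$. A \emph{subshift} is a subsystem of $\Lambda^G$. The continuous equivariant maps between subshifts are the \emph{block codes}: the symbol of the image at $g$ is a fixed function of $x|_{Jg}$, for some finite $J$. A subshift is \emph{of finite type} (an SFT), with \emph{window} $J$, if it consists of all $x$ whose blocks $x|_{Jg}$ belong to a prescribed list.

\subsection{Invariant sets and tilings}
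For $S\subset G$ let $\partial S=\partial_KS$ be the set of all $g$ such that $Kg$ meets both $S$ and $G\setminus S$. Directly from the definition,
\begin{equation}\label{bdry}
\begin{gathered}
\partial(Sg)=(\partial S)g,\qquad \partial(G\setminus S)=\partial S\subset K^{-1}S,\\
\partial\Bigl(\bigcup_iS_i\Bigr)\subset\bigcup_i\partial S_i,\qquad
\partial(S\cap S')\subset\partial S\cup(S\cap\partial S').
\end{gathered}
\end{equation}
A nonempty finite set $S$ is \emph{$(K,\eps)$-invariant} if $|\partial_KS|\le\eps|S|$. For $\eps<1$ this forces $|S|\ge|K|$. A \emph{F\o lner sequence} $(F_i)$ is one that is eventually $(K,\eps)$-invariant for all $K$ and $\eps>0$. For a probability measure $\lambda$ on a system put $\lambda^F=\frac1{|F|}\sum_{g\in F}g\lambda$. If $(F_i)$ is a F\o lner sequence and the $\lambda_i$ are arbitrary, then every limit point of $(\lambda_i^{F_i})$ is invariant.

A \emph{tiling} is a partition of $G$ into nonempty finite \emph{tiles} $T_c$, indexed by a set $C\subset G$ of \emph{centers}, with finitely many \emph{shapes} $T_cc^{-1}$. A center need not belong to its tile. We represent a tiling symbolically by writing the shape of $T_c$ at $c$, and a blank off $C$. Being a tiling with shapes in a given finite family $\cS$ is a condition of finite type.

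\begin{definition}
A subshift $X$ \emph{carries $(K,\eps)$-tilings} if some block code sends every point of $X$ to a tiling with $(K,\eps)$-invariant shapes. It is \emph{tiled} if this holds for all $K$ and all $\eps>0$.
\end{definition}

Both properties pass to any subshift that has a block code into $X$. Given a code from $X$ to tilings, let $[S]\subset X$ be the clopen set where $e$ is the center of a tile of shape $S$. Looking at the tile that contains $e$, we see that the sets $s[S]$, with $s\in S\in\cS$, partition $X$. Hence, for $\mu\in\M(X)$ and continuous $f$,
\begin{equation}\label{tower}
\int f\,d\mu=\sum_{S\in\cS}\int_{[S]}\sum_{s\in S}f(sx)\,d\mu(x),
\qquad \sum_{S\in\cS}|S|\,\mu([S])=1.
\end{equation}

\subsection{Entropy}
All partitions are finite, and a partition lifted to an extension keeps its name. Put $\cP^F=\bigvee_{g\in F}g^{-1}\cP$. For an invariant measure $\mu$ let
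$$
h(\mu,\cP)=\lim_i\frac{H_\mu(\cP^{F_i})}{|F_i|},\qquad
h(\mu,\cQ|\cP)=h(\mu,\cQ\vee\cP)-h(\mu,\cP),
$$
where $(F_i)$ is any F\o lner sequence. Let $h(\mu)=\sup_\cP h(\mu,\cP)$ and $\htop(X)=\sup_{\mu\in\M(X)}h(\mu)$. The functions $h(\cdot,\cP)$ are affine. On a subshift, $h(\mu)=h(\mu,\cP)\le H_\mu(\cP)$ for the \emph{symbol partition} $\cP$, which is given by the coordinate at $e$. For background see \cite[Chapter~9]{KL}.

We use Shearer's inequality \cite{CGFS} (see also \cite{DFR}) in the following form. If finitely many sets $S_j\subset F$ cover each point of $F$ exactly $r$ times, then
$$
rH_\lambda(\cQ^F|\cR)\le\sum_jH_\lambda(\cQ^{S_j}|\cR)
$$
for every probability measure $\lambda$ and every partition $\cR$.

\begin{lemma}\label{shearer}
For every probability measure $\lambda$ and every nonempty finite $F\subset G$,
\begin{equation}\label{sh}
\frac{H_\lambda(\cQ^F|\cP^F)}{|F|}\le\frac{H_{\lambda^F}(\cQ^K|\cP^K)}{|K|}+\frac{|\partial_KF|}{|F|}\log|\cQ|.
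\end{equation}
Consequently $h(\mu,\cQ|\cP)=\inf_K\frac1{|K|}H_\mu(\cQ^K|\cP^K)$ for invariant $\mu$. If $\cP$ and $\cQ$ are clopen, this is an upper semicontinuous function of $\mu$.
\end{lemma}

\begin{proof}
The sets $Kg\cap F$, $g\in G$, cover each point of $F$ exactly $|K|$ times. Apply Shearer's inequality with $\cR=\cP^F$. If $Kg\subset F$, then $g\in F$ and the term of $g$ is at most $H_{g\lambda}(\cQ^K|\cP^K)$. Any other nonzero term has $g\in\partial_KF$ and is at most $|K|\log|\cQ|$. Conditional entropy is concave in the measure, so \eqref{sh} follows. Taking $\lambda=\mu$ and letting $F$ run through a F\o lner sequence gives the infimum formula. For clopen partitions this is an infimum of continuous functions.
\end{proof}

\subsection{Semicontinuous functions}
We abbreviate upper and lower semicontinuous to u.s.c.\ and l.s.c. The least u.s.c.\ majorant of $f$, which may take the value $+\infty$, is denoted by $\env f$. We use a standard consequence of compactness. If nonempty compact sets $C_k$ decrease to $C$, and u.s.c.\ functions $f_k$ decrease to $f$, then
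\begin{equation}\label{max}
\lim_k\max_{C_k}f_k=\max_Cf.
\end{equation}
For a factor map $\pi:Y\to X$ and a function $f$ on $\M(Y)$, the \emph{push-down} of $f$ is the function $f^\pi(\mu)=\sup\{f(\nu):\pi\nu=\mu\}$ on $\M(X)$.

\begin{lemma}\label{push}
If $f$ is u.s.c., then so is $f^\pi$. If $f$ is bounded and affine, then so is $f^\pi$.
\end{lemma}

\begin{proof}
For u.s.c.\ $f$, the set $\{f^\pi\ge t\}=\pi(\{f\ge t\})$ is compact. Now let $f$ be bounded and affine. Mixing lifts shows that $f^\pi$ is concave. Suppose that $\pi\nu=\mu=t\mu_1+(1-t)\mu_2$, with $0<t<1$. The densities $d\mu_i/d\mu$ are invariant, so $\nu_i=\bigl(\frac{d\mu_i}{d\mu}\circ\pi\bigr)\nu$ is an invariant lift of $\mu_i$. Moreover $\nu=t\nu_1+(1-t)\nu_2$. Thus $f(\nu)\le tf^\pi(\mu_1)+(1-t)f^\pi(\mu_2)$, and $f^\pi$ is convex.
\end{proof}

\section{Superenvelopes and the easy direction}\label{s3}

\subsection{Definitions and the main theorem}
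We recall the definitions used in \cite{DZ}. Let $X$ be a system of finite topological entropy; otherwise it has no symbolic extension. A factor map $\rho:X'\to X$ is \emph{principal} if $h(\mu')=h(\rho\mu')$ for all $\mu'\in\M(X')$. There is such a map with $X'$ zero-dimensional (see Appendix~A). On $X'$ take successively finer clopen partitions $\cP_0=\{X'\},\cP_1,\cP_2,\dots$ with diameters tending to zero, and put
$$
h'_k(\mu')=h(\mu',\cP_k).
$$
These functions increase to the entropy function $h\circ\rho$ of $X'$.

Two nondecreasing sequences of functions $(f_k)$ and $(f'_k)$ are \emph{uniformly equivalent} if for all $k$ and $\eps>0$ there is $l$ with $f_l>f'_k-\eps$ and $f'_l>f_k-\eps$.

\begin{definition}
An \emph{entropy structure} of $X$ is a nondecreasing sequence $(h_k)$ of nonnegative functions on $\M(X)$ such that $(h_k\circ\rho)$ is uniformly equivalent to $(h'_k)$, for every choice of $\rho$ and $(\cP_k)$ as above. In particular $h_k\uparrow h$. A finite function $E$ on $\M(X)$ is a \emph{superenvelope} of $(h_k)$ if $E\ge h$ and
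$$
\env(E-h_k)-(E-h_k)\to0\quad\text{pointwise}.
$$
\end{definition}

\begin{theorem}\label{main}
Let a countably infinite amenable group $G$ act on a compact metric space $X$ with finite topological entropy, and let $E:\M(X)\to\mathbb R$. There is a symbolic extension $\pi:Y\to X$ with $h^\pi=E$ if and only if $E$ is an affine superenvelope of the entropy structure of $X$.
\end{theorem}

Fix $\rho$ and $(\cP_k)$. We shall use the definition only through the following criterion, which combines standard facts about superenvelopes (compare \cite[Chapter~8]{D1}).

\begin{lemma}\label{crit}
A finite function $E$ is a superenvelope if and only if $E\circ\rho-h'_k$ is nonnegative and u.s.c.\ for every $k\ge0$.
\end{lemma}

\begin{proof}
Nonnegativity for all $k$ amounts to $E\ge h$. Write $E'=E\circ\rho$ and
$$
\Delta=\inf_k\env(E-h_k),\qquad
\Delta'=\inf_k\env(E'-h'_k)=\inf_k\env(E'-h_k\circ\rho).
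$$
The last equality holds by uniform equivalence. The limit condition in the definition says that $\Delta=E-h$. For any $f$ we have $\env f=(\env(f\circ\rho))^\rho$, because lifting and pushing down both preserve upper semicontinuity. By \eqref{max}, it follows that $\Delta=(\Delta')^\rho$. Since $\Delta'\ge(E-h)\circ\rho$, the limit condition is equivalent to $\Delta'=(E-h)\circ\rho$.

This equality is clear if every $E'-h'_k$ is u.s.c. Conversely, assume it holds. For $l\ge k$ the function $h'_l-h'_k$ is u.s.c.\ by Lemma~\ref{shearer}, so
$$
\env(E'-h'_k)\le\env(E'-h'_l)+h'_l-h'_k.
$$
As $l\to\infty$, the right side tends to $E'-h'_k$. Hence $E'-h'_k$ is u.s.c.
\end{proof}

\subsection{The easy direction}
The next statement applies to every symbolic extension, with $\cQ$ the symbol partition.

\begin{prop}\label{easy}
Let $\pi:Y\to X$ be a factor map. Suppose that $Y$ has a clopen partition $\cQ$ with $h(\nu)=h(\nu,\cQ)$ for all $\nu\in\M(Y)$. Then $h^\pi$ is a finite affine superenvelope.
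\end{prop}

\begin{proof}
By Lemma~\ref{push}, $h^\pi$ is bounded and affine, and clearly $h^\pi\ge h$. Consider the fiber product $Y'=\{(y,x'):\pi y=\rho x'\}$. Let $\lambda\in\M(Y')$ have images $\nu$, $\mu'$ and $\mu$ on $Y$, $X'$ and $X$. For every partition $\cR$ of $X$,
$$
h(\nu)\le h(\lambda,\cQ\vee\cP_k)\le h(\nu,\cQ\vee\cR)+h(\mu',\cP_k|\cR)\le h(\nu)+h(\mu')-h(\mu,\cR).
$$
As $\rho$ is principal, the infimum of the right side over $\cR$ is $h(\nu)$. Therefore
$$
h(\nu)-h'_k(\mu')=h(\lambda,\cQ|\cP_k),
$$
which is u.s.c.\ in $\lambda$ by Lemma~\ref{shearer}. Given $\mu'$, every $\nu$ with $\pi\nu=\rho\mu'$ arises from some $\lambda$, namely the relatively independent joining. So the push-down of the last function to $\M(X')$ is $h^\pi\circ\rho-h'_k$. It is u.s.c.\ by Lemma~\ref{push}, and Lemma~\ref{crit} applies.
\end{proof}

\section{A tiled subshift of entropy zero}\label{s4}

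The aim of this section is the following theorem.

\begin{theorem}\label{W}
There is a tiled subshift $W\subset\{0,1,2\}^G$ with $\htop(W)=0$.
\end{theorem}

\subsection{Packing with one F\o lner set}
A \emph{fractional assignment} from a countable set $I$ to a countable set $J$ is a function $p:I\times J\to[0,1]$ such that each $p(i,\cdot)$ has finite support and sum $1$. The \emph{load} of $j\in J$ is $\sum_ip(i,j)$.

\begin{lemma}\label{round}
If all loads $\ell_j$ are finite, then there is a map $\varphi:I\to J$ with $p(i,\varphi(i))>0$ for all $i$ and $|\varphi^{-1}(j)|\le\lceil\ell_j\rceil$ for all $j$.
\end{lemma}

\begin{proof}
Take $\lceil\ell_j\rceil$ copies of each $j$, and join $i$ to all of them when $p(i,j)>0$. Every $i$ has finitely many neighbors, and any $r$ elements of $I$ have at least $r$ neighbors together. Under these two conditions the marriage theorem \cite{Ha} gives a matching that covers $I$.
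\end{proof}

\begin{lemma}\label{pack}
Let $0<\delta\le\frac12$ and let $F$ be $(K,\delta^3)$-invariant. There are a set $C\subset G$ and a function $\chi:C\to\{1,\dots,|F|^2\}$ with the following properties.
\begin{enumerate}
\item The sets
$$
T_c=Fc\setminus\bigcup\{Fc':c'\in C,\ \chi(c')<\chi(c)\}\qquad(c\in C)
$$
partition $FC$, are $(K,\delta)$-invariant, and satisfy $|T_c|\ge\delta|F|$.
\item There is a fractional assignment $p$ from $A=G\setminus FC$ to $C$ in which the load of each $c$ is at most $4\delta|T_c|$, and $p(a,c)>0$ only if $c\in F^{-1}KFF^{-1}a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $Fg$ meets $Fg'$ for fewer than $|F|^2$ elements $g'\ne g$. So there is a coloring $\chi:G\to\{1,\dots,|F|^2\}$ in which distinct elements of one color have disjoint translates $Fg$. We treat the colors in order, starting with $A_1=G$. Let $C_i$ consist of those $g$ of color $i$ for which $Fg\cap A_i$ is $(K,\delta)$-invariant and has at least $\delta|F|$ points. Put $A_{i+1}=A_i\setminus FC_i$. Then $C=\bigcup_iC_i$ satisfies (1).

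By \eqref{bdry}, the set $B=\bigcup_{c\in C}\partial(Fc)$ contains every $\partial A_i$. We claim that
\begin{equation}\label{left}
|Fg\cap A|\le\delta|F|+\delta^{-1}|Fg\cap B|\qquad(g\in G).
\end{equation}
For $g\in C$ the left side is zero. For $g\notin C$ consider the set $S=Fg\cap A_{\chi(g)}$, which contains $Fg\cap A$. Since $g$ was rejected, either $|S|<\delta|F|$ or, by \eqref{bdry},
$$
\delta|S|<|\partial S|\le|\partial F|+|Fg\cap B|\le\delta^3|F|+|Fg\cap B|.
$$
Both cases give \eqref{left}.

Substitute $|F|=|Fg\cap A|+\sum_c|Fg\cap T_c|$ in \eqref{left}, and use $1-\delta\ge\frac12$. This yields
$$
|Fg\cap A|\le\beta(g):=\sum_{c\in C}\beta(g,c),\qquad
\beta(g,c)=2\delta|Fg\cap T_c|+2\delta^{-1}|Fg\cap\partial(Fc)|.
$$
Note that $\beta(g,c)>0$ only if $c\in F^{-1}KFg$. For $a\in A$ define
$$
p(a,c)=\frac1{|F|}\sum_{g\in F^{-1}a}\frac{\beta(g,c)}{\beta(g)}.
$$
The denominators are at least $1$, since $a\in Fg\cap A$. So $p$ is a fractional assignment with the required support. In the load of $c$, the term of a given $g$ occurs $|Fg\cap A|\le\beta(g)$ times. Also, each point of $G$ lies in $Fg$ for exactly $|F|$ elements $g$. Hence
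$$
\sum_{a\in A}p(a,c)\le\frac1{|F|}\sum_{g\in G}\beta(g,c)=2\delta|T_c|+2\delta^{-1}|\partial F|\le4\delta|T_c|.\qedhere
$$
\end{proof}

\subsection{Tilings read from sparse labels}
Let $U\subset G$ be finite and nonempty. A set $M$ is \emph{$U$-separated} if the sets $Um$, $m\in M$, are pairwise disjoint. Equivalently, every $U^{-1}g$ contains at most one point of $M$. Such a set is maximal exactly when it meets every $U^{-1}Ug$. The \emph{support} of a configuration is the set of positions of its nonblank symbols.

\begin{prop}\label{sparse}
Fix $K$ and $0<\eps\le1$. For every finite $U\subset G$ of sufficiently large cardinality $u$ there is an SFT $\Sigma$ such that
\begin{enumerate}
\item the alphabet of $\Sigma$ has at most $u^{45}$ symbols, one of which is a blank;
\item the support of every point of $\Sigma$ is a maximal $U$-separated set;
\item $\Sigma$ carries $(K,\eps)$-tilings.
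\end{enumerate}
\end{prop}

\begin{proof}
Put $\delta=\eps/(6|K|)$ and fix a $(K,\delta^3)$-invariant set $F_0$. Assume that $u\ge|F_0|$ and $u\ge\delta^{-2}$. A suitable disjoint union $F$ of right translates of $F_0$ satisfies $u^5\le|F|\le2u^5$, and it is $(K,\delta^3)$-invariant by \eqref{bdry}. Let $C,\chi,T_c,A,p$ be given by Lemma~\ref{pack}.

Choose a maximal $U$-separated set $M$ and put $V=U^{-1}U$. For $m\in M$ let the \emph{cell} $Q_m$ consist of those $g$ for which $m$ is the first point of $Vg$ in $M$. The cells partition $G$. Moreover $Q_m\subset Vm$, so $|Q_m|\le u^2$.

\smallskip\noindent
\emph{Step 1: completing the packing.} For $1\le j\le u^2$ let $M_j=\{m\in M:|Q_m\cap A|=j\}$. Apply Lemma~\ref{round} to the fractional assignment
$$
p_j(m,c)=\frac1j\sum_{a\in Q_m\cap A}p(a,c)
$$
from $M_j$ to $C$. Doing this for each $j$ gives a map $\varphi:\bigcup_jM_j\to C$. The sets
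$$
T'_c=T_c\cup\bigcup_{m\in\varphi^{-1}(c)}(Q_m\cap A)\qquad(c\in C)
$$
partition $G$. Since $\delta|T_c|\ge\delta^2u^5\ge u^4$, we have
$$
|T'_c\setminus T_c|\le\sum_{j=1}^{u^2}j\Bigl(1+\sum_{m\in M_j}p_j(m,c)\Bigr)\le u^4+4\delta|T_c|\le5\delta|T_c|.
$$
By \eqref{bdry}, it follows that $|\partial T'_c|\le\delta|T_c|+5\delta|K||T_c|\le\eps|T'_c|$. Furthermore,
$$
\varphi(m)\in Lm,\quad\text{where }L=F^{-1}KFF^{-1}V\text{ and }|L|\le8|K|u^{17}.
$$
All shapes $T'_cc^{-1}$ therefore lie in the finite set $F\cup VL^{-1}$. So $(T'_c)$ is a tiling with $(K,\eps)$-invariant shapes.

\smallskip\noindent
\emph{Step 2: writing the labels.} The numbers $|T_c\cap Q_m|/|T_c|$ form a fractional assignment from $C$ to $M$, with loads at most $u^2/(\delta u^5)\le1$. Lemma~\ref{round} gives an injection $\psi:C\to M$ such that $T_c$ meets $Q_{\psi(c)}$. Thus $c\in F^{-1}V\psi(c)\subset L\psi(c)$.

Let $\sigma$ be blank off $M$. At each $m\in M$ write a nonblank label with two fields, either of which may be empty:
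\begin{itemize}
\item the element $\varphi(m)m^{-1}\in L$, if $\varphi(m)$ is defined;
\item the pair $(cm^{-1},\chi(c))\in L\times\{1,\dots,|F|^2\}$, if $m=\psi(c)$.
\end{itemize}
The alphabet has $1+(|L|+1)(|L||F|^2+1)=O(|K|^2u^{44})$ symbols. This is at most $u^{45}$ for large $u$.

\smallskip\noindent
\emph{Step 3: reading the labels.} The support of $\sigma$ determines the cells. The second fields determine $C$ and $\chi$, hence $A$ and the sets $T_c$. The first fields determine $\varphi$, hence the sets $T'_c$. Each of these rules inspects a bounded window and commutes with right translations. So there is a block code $\Phi$ from the full shift to the configurations of shapes and blanks, using only the shapes of $(T'_c)$, which sends $\sigma$ to this tiling. On blocks absent from $\sigma$ we define the code arbitrarily.

Let $\Sigma$ consist of all configurations whose support is a maximal $U$-separated set and whose image under $\Phi$ is a tiling. Both conditions are of finite type, and $\sigma$ satisfies them.
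\end{proof}

\subsection{Removing the entropy}
Call an SFT $\Omega$ \emph{marked} if some of its symbols are distinguished, and the set $R(\omega)$ of their positions is nonempty for every $\omega\in\Omega$. Placing a free ternary digit at each of these positions gives the subshift
$$
\widehat\Omega=\{(\omega,z)\in\Omega\times\{0,1,2\}^G:z_g=0\text{ for all }g\notin R(\omega)\}.
$$

\begin{prop}\label{step}
Let $\Omega$ be a marked SFT, and fix $K$ and $\eps>0$. There is a marked SFT $\Omega'$ carrying $(K,\eps)$-tilings such that $\htop(\widehat{\Omega'})\le\eps$ and $\widehat{\Omega'}$ embeds in $\widehat\Omega$.
\end{prop}

\begin{proof}
Let $\Omega$ have alphabet $\Lambda$ and window $J$. Enlarge $K$ so that $JJ^{-1}\subset K$. Write $\mathsf H(t)=-t\log t-(1-t)\log(1-t)$, and choose $0<\eta\le\min(\eps,\frac12)$ with
$$
\mathsf H(\eta)+\eta\log|\Lambda|\le\eps/2.
$$
By compactness there is a finite set $D$ such that every $Dg$ meets every $R(\omega)$. Given $N\ge2$, choose $v_1,\dots,v_N\in G$ so that the sets $\{e\},Dv_1,\dots,Dv_N$ are pairwise disjoint. Put
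$$
U=(\{e\}\cup Dv_1\cup\dots\cup Dv_N)D,\qquad u=|U|.
$$
Then $N\le u\le(N+1)|D|^2$. We can therefore fix $N$ so large that
\begin{equation}\label{N}
2^N\ge3|D|u^{45},\qquad \mathsf H(1/u)+\frac{\log(3u^{45})}u\le\frac\eps2,
\end{equation}
and that Proposition~\ref{sparse} provides an SFT $\Sigma$ for $K$, $\eta$ and $U$.

\smallskip\noindent
\emph{Step 1: definition of $\Omega'$.} The \emph{rim} of a set $S$ is $S\cap\partial S$. For each shape $S$ of the tilings carried by $\Sigma$, sort the blocks over $S$ that occur in $\Omega$ by their restrictions to the rim. Select one \emph{preferred} block in each class. Let $\Omega'$ consist of the pairs $(\omega,\sigma)\in\Omega\times\Sigma$ such that $\omega|_{Sc}$ is preferred for every tile $Sc$ of $\sigma$. This condition is of finite type. We mark $\Omega'$ by the support of $\sigma$.

To see that $\Omega'$ is nonempty, take any $(\omega,\sigma)\in\Omega\times\Sigma$. On every tile, replace the block of $\omega$ by the preferred block of its class. If a window $Jg$ contains a point $t$ of a tile $T$ outside its rim, then $Jg\subset Kt\subset T$. In this case the new block over $Jg$ is part of a block occurring in $\Omega$. All other windows are unchanged. So the new configuration belongs to $\Omega$.

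\smallskip\noindent
\emph{Step 2: entropy.} For $(\omega,\sigma,z')\in\widehat{\Omega'}$ let $\bar\omega$ agree with $\omega$ on the rims of the tiles, and have a new blank symbol elsewhere. A preferred block is determined by its rim, so $(\omega,\sigma,z')\mapsto(\bar\omega,\sigma,z')$ is an embedding. Let $\nu$ be an invariant measure. By \eqref{tower}, the symbol $\bar\omega_e$ is nonblank with probability at most $\eta$. By separation, $\sigma_e$ is nonblank with probability at most $1/u$, and $z'_e=0$ when $\sigma_e$ is blank. Bounding $h(\nu)$ by the entropy of one symbol, we get
$$
h(\nu)\le\mathsf H(\eta)+\eta\log|\Lambda|+\mathsf H(1/u)+\frac{\log(3u^{45})}u\le\eps.
$$

\smallskip\noindent
\emph{Step 3: the embedding.} By \eqref{N}, we can assign distinct words in $\{0,1\}^N$ to all triples made of an element of $D$, a symbol of $\Sigma$ and a ternary digit. Let $(\omega,\sigma,z')\in\widehat{\Omega'}$, and let $m$ be in the support of $\sigma$. Let $r=dm$ be the first point of $Dm$ in $R(\omega)$. For $1\le i\le N$ let $r_i$ be the first point of $Dv_ir$ in $R(\omega)$. The points $r,r_1,\dots,r_N$ are distinct and lie in $Um$, so different $m$ use disjoint sets of points.

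Put $z_r=2$, and let $z_{r_1}\dots z_{r_N}$ be the word assigned to $(d,\sigma_m,z'_m)$. Do this for every $m$, and put $z_g=0$ at all remaining positions. The map $(\omega,\sigma,z')\mapsto(\omega,z)$ is a block code into $\widehat\Omega$. It is injective. Indeed, the digits $2$ locate the points $r$, and then $\omega$ locates the points $r_i$. The word written there reveals $m=d^{-1}r$, $\sigma_m$ and $z'_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{W}]
Let $\Omega_0$ be the shift on one distinguished symbol, so that $\widehat{\Omega_0}=\{0,1,2\}^G$. Take finite sets $K_k\uparrow G$. Apply Proposition~\ref{step} to $\Omega_{k-1}$, $K_k$ and $1/k$ to obtain $\Omega_k$, for $k=1,2,\dots$. Composing the embeddings gives subshifts $\{0,1,2\}^G\supset W_1\supset W_2\supset\cdots$, with $W_k$ conjugate to $\widehat{\Omega_k}$. Their intersection $W$ is nonempty by compactness. For every $k$ it carries $(K_k,1/k)$-tilings and has entropy at most $1/k$.
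\end{proof}

\section{Nested embeddings and the hard direction}\label{s5}

\subsection{Adding free digits}
For a subshift $X$ and a continuous function $n:X\to\N$ define
$$
X[n]=\{(x,z)\in X\times\N^G:z_g\le n(gx)\text{ for all }g\in G\}.
$$
Since $n$ is bounded, this is a subshift, and it factors onto $X$. After adjoining the value $n(gx)$ to each symbol $x_g$, we may assume that $n(x)$ depends only on $x_e$. We then write it as $n(x_e)$.

\begin{lemma}\label{fiber}
The largest entropy of an invariant measure on $X[n]$ lying above $\mu\in\M(X)$ is $h(\mu)+\int\log n\,d\mu$.
\end{lemma}

\begin{proof}
Given $x|_F$, there are $\prod_{g\in F}n(x_g)$ possible blocks $z|_F$. So the conditional entropy of $z|_F$ given $x|_F$ is at most $|F|\int\log n\,d\mu$. Equality holds when, given $x$, the digits are independent and uniformly distributed.
\end{proof}

Over a tiled base, any extension with strictly less entropy fits into $X[n]$.

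\begin{lemma}\label{embed}
Let $X$ be a tiled subshift, let $n:X\to\N$ be continuous, and let $q:Z\to X$ be a factor map from a subshift. Suppose that
$$
h(\nu)<h(q\nu)+\int\log n\,d(q\nu)\qquad\text{for all }\nu\in\M(Z).
$$
Then there is an embedding $Z\to X[n]$ whose first coordinate is $q$.
\end{lemma}

\begin{proof}
Recode $X$ as above. Then recode $Z$ so that $q$ acts symbol by symbol. Let $\cP$ and $\cQ$ be the symbol partitions of $X$ and $Z$. For a block $B$ of $X$ over $F$, let $N(B)$ be the number of blocks of $Z$ over $F$ that are sent to $B$. We claim that there is a pair $(K_0,\eps_0)$ such that
\begin{equation}\label{count}
N(B)\le\prod_{g\in F}n(B_g)
\end{equation}
for all $B$, whenever $F$ is $(K_0,\eps_0)$-invariant.

Otherwise \eqref{count} fails for some blocks $B_i$ over the terms of a F\o lner sequence $(F_i)$. Choose one point of $Z$ in each of the $N(B_i)$ cylinders above $B_i$, and let $\lambda_i$ be the uniform measure on these points. Passing to a subsequence, assume that $\nu_i=\lambda_i^{F_i}$ converges to some $\nu\in\M(Z)$. We have
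$$
\int\log n\,d(q\nu_i)=\frac1{|F_i|}\sum_{g\in F_i}\log n\bigl((B_i)_g\bigr)
<\frac{\log N(B_i)}{|F_i|}=\frac{H_{\lambda_i}(\cQ^{F_i}|\cP^{F_i})}{|F_i|}.
$$
Apply \eqref{sh} and let $i\to\infty$. This gives $\int\log n\,d(q\nu)\le\frac1{|K|}H_\nu(\cQ^K|\cP^K)$ for every $K$. By Lemma~\ref{shearer}, the infimum of the right side is $h(\nu)-h(q\nu)$. This contradicts the hypothesis and proves the claim.

Fix a block code from $X$ to tilings with $(K_0,\eps_0)$-invariant shapes. For each shape $S$ and each block $B$ of $X$ over $S$, use \eqref{count} to inject the blocks of $Z$ above $B$ into $\prod_{s\in S}\{1,\dots,n(B_s)\}$. Given $y\in Z$, apply these injections on all tiles of the tiling of $q(y)$, and call the resulting configuration $z$. The map $y\mapsto(q(y),z)$ is a block code into $X[n]$. It is injective, because $q(y)$ determines the tiles and the injection used on each of them.
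\end{proof}

Tilings also let us choose the amount of added entropy almost freely.

\begin{lemma}\label{between}
Let $X$ be a tiled subshift, and let $0\le a<b$ be finite functions on $\M(X)$. Assume that $a$ is affine and u.s.c., and that $b$ is l.s.c. Then there is a continuous $n:X\to\N$ with
$$
a(\mu)<\int\log n\,d\mu<b(\mu)\qquad\text{for all }\mu\in\M(X).
$$
\end{lemma}

\begin{proof}
We begin with a standard separation argument. By semicontinuity, $\M(X)$ is covered by finitely many compact convex sets $C_i$ with $a<t_i<b$ on $C_i$, for some constants $t_i$. We work in $C(X)^*\times\mathbb R$, with the weak-star topology on the first factor. The convex hull $\Gamma$ of the sets $C_i\times\{t_i\}$ is compact. As $a$ is affine and u.s.c., the set
$$
\{(\mu,t):\mu\in\M(X),\ t\le a(\mu)\}
$$
is closed, convex and disjoint from $\Gamma$. By the Hahn--Banach theorem, a closed hyperplane strictly separates the two sets. Both project onto $\M(X)$, so the hyperplane is not vertical. Over $\M(X)$ it is thus the graph of $\mu\mapsto\int f\,d\mu$ for some $f\in C(X)$, and $a(\mu)<\int f\,d\mu<b(\mu)$.

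Both gaps are positive l.s.c.\ functions, so they are bounded away from zero. Perturbing $f$ slightly, we may assume that it is locally constant and that, for some $\gamma>0$,
$$
a(\mu)<\int f\,d\mu<b(\mu)-\gamma\qquad(\mu\in\M(X)).
$$

In particular $\int f\,d\mu>0$ for every invariant $\mu$. Hence $f_S(x)=\sum_{s\in S}f(sx)$ is positive on $X$ whenever $S$ is sufficiently invariant. Otherwise a limit of orbit averages along a F\o lner sequence would have a nonpositive integral. Fix a block code from $X$ to tilings whose shapes satisfy $f_S>0$ and $|S|\ge1/\gamma$. Put $n=\lceil2^{f_S}\rceil$ on each $[S]$, and $n=1$ elsewhere. Then $n$ is continuous, and $f_S\le\log n\le f_S+1$ on $[S]$. By \eqref{tower},
$$
0\le\int\log n\,d\mu-\int f\,d\mu\le\sum_{S\in\cS}\mu([S])\le\gamma.\qedhere
$$
\end{proof}

\subsection{Proof of the main theorem}
Proposition~\ref{easy} gives one direction of Theorem~\ref{main}. For the other, let $E$ be a finite affine superenvelope. Keep $\rho:X'\to X$ and $(\cP_k)$ from Section~\ref{s3}, and take $W$ from Theorem~\ref{W}.

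Put $\bar X=W\times X'$, and lift $E$ to $\M(\bar X)$ without changing its name. It suffices to find a symbolic extension $\pi:Y\to\bar X$ with $h^\pi=E$. Its composition with $\bar X\to X$ then has the original $E$ as its extension entropy function.

For $k\ge0$ let $X_k$ be the product of $W$ with the subshift of $\cP_k$-names of the points of $X'$. Each $X_k$ is tiled, and $\bar X$ is the inverse limit of the $X_k$. Denote the projections by $q_k:\bar X\to X_k$. We regard a function on $\M(X_j)$ also as a function on $\M(X_k)$ for $k\ge j$, and on $\M(\bar X)$.

Let $\bar h_k$ be the entropy function of $X_k$. Since $\htop(W)=0$, on $\M(\bar X)$ it is the lift of $h'_k$. By Lemma~\ref{crit}, every $E-\bar h_k$ is nonnegative, affine and u.s.c. This includes $E=E-\bar h_0$, which is therefore bounded.

\smallskip\noindent
\textbf{Stage 1: approximating $E$.} Put $E_k=E^{q_k}$. By Lemma~\ref{push}, the functions $E_k$ and $E_k-\bar h_k=(E-\bar h_k)^{q_k}$ are nonnegative, affine and u.s.c.\ on $\M(X_k)$. For $\mu\in\M(\bar X)$, the compact sets $q_k^{-1}(q_k\mu)$ decrease to $\{\mu\}$. So $E_k\downarrow E$ by \eqref{max}.

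For each $j$ choose continuous functions $\phi_{j,i}>E_j$ on $\M(X_j)$ that tend pointwise to $E_j$ as $i\to\infty$. The function $\phi_k=\min_{j\le k}\phi_{j,k}$ is continuous on $\M(X_k)$ and exceeds $E_k$. Also $\limsup_k\phi_k\le E_j$ for every $j$. Hence $\phi_k\to E$ pointwise.

We now choose, by induction, continuous functions $n_k:X_k\to\N$ such that
$$
\theta_k(\mu)=\bar h_k(\mu)+\int\log n_k\,d\mu
$$
satisfies, with the convention $\theta_{-1}=+\infty$,
\begin{equation}\label{theta}
E_k<\theta_k<\min(\phi_k,\theta_{k-1})\qquad\text{on }\M(X_k).
\end{equation}
To obtain $n_k$, apply Lemma~\ref{between} to $a=E_k-\bar h_k$ and $b=\min(\phi_k,\theta_{k-1})-\bar h_k$. We have $a<b$, because $E_k<\phi_k$ and, for $k\ge1$, $E_k\le E_{k-1}<\theta_{k-1}$. The function $b$ is l.s.c., because $\bar h_k$ and $\bar h_k-\bar h_{k-1}$ are u.s.c.\ by Lemma~\ref{shearer}. From \eqref{theta} we get $\theta_k\to E$.

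\smallskip\noindent
\textbf{Stage 2: the extension.} Let $Z_k=X_k[n_k]$, with projection $\pi_k:Z_k\to X_k$. For $k\ge1$ and $\nu\in\M(Z_k)$, Lemma~\ref{fiber} and \eqref{theta} give
$$
h(\nu)\le\theta_k(\pi_k\nu)<\theta_{k-1}(\pi_k\nu).
$$
This is the hypothesis of Lemma~\ref{embed} for the map $Z_k\to X_k\to X_{k-1}$ and the function $n_{k-1}$. So $Z_k$ embeds in $Z_{k-1}$, compatibly with the maps to $X_{k-1}$.

Identify each $Z_k$ with its image, so that $Z_0\supset Z_1\supset\cdots$. Put $Y=\bigcap_kZ_k$. The maps $\pi_k$ are consistent on $Y$, and they define a continuous equivariant map $\pi:Y\to\bar X$. For $x\in\bar X$, the sets $\pi_k^{-1}(q_kx)$ are nonempty, compact and decreasing. Hence $\pi$ is onto. Thus $Y$ is a symbolic extension of $\bar X$, over the alphabet of $Z_0$.

\smallskip\noindent
\textbf{Stage 3: its entropy.} Fix $\mu\in\M(\bar X)$. The sets
$$
C_k=\{\nu\in\M(Z_k):\pi_k\nu=q_k\mu\}
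$$
are nonempty compact subsets of $\M(Z_0)$. They decrease to $\{\nu\in\M(Y):\pi\nu=\mu\}$. The entropy function of the subshift $Z_0$ is u.s.c.\ by Lemma~\ref{shearer}. So \eqref{max} and Lemma~\ref{fiber} give
$$
h^\pi(\mu)=\lim_k\max_{\nu\in C_k}h(\nu)=\lim_k\theta_k(\mu)=E(\mu).
$$
This proves Theorem~\ref{main}.\qed

\subsection{The quasi-symbolic version}
In \cite{DZ}, a quasi-symbolic system is a topological joining of a subshift with a tiling system of entropy zero. A tiling system is a certain inverse limit of subshifts of tilings, and every countable amenable group has one of entropy zero \cite[Theorem~5.2]{DHZ}. We need this fact only to put our extension in the form required by that definition.

\begin{cor}
Theorem~\ref{main} remains true with ``quasi-symbolic'' in place of ``symbolic''.
\end{cor}

\begin{proof}
Joining with a system of entropy zero does not change the entropy of any invariant measure. So Proposition~\ref{easy} applies to a quasi-symbolic extension, with $\cQ$ the symbol partition of its subshift. Conversely, the product of a symbolic extension with a tiling system of entropy zero has the same extension entropy function.
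\end{proof}

\appendix
\section{Principal zero-dimensional extensions}

Huczek \cite{Hu} proved that every free action has a zero-dimensional extension that is both principal and faithful. We need less, and Theorem~\ref{W} gives it quickly.

We use one fact from dimension theory. For a finite open cover $\cU$, let $\mathcal D(\cU)$ be the least $d$ such that $\cU$ has a finite open refinement in which no point lies in more than $d+1$ sets. Then $\mathcal D(\cU\vee\cU')\le\mathcal D(\cU)+\mathcal D(\cU')$ \cite[Corollary~2.5]{LW}. In particular, the cover $\cU^S=\bigvee_{s\in S}s^{-1}\cU$ satisfies $\mathcal D(\cU^S)\le|S|(|\cU|-1)$. After shrinking a refinement, we obtain a finite open refinement of $\cU^S$ in which no point lies in the closures of more than $|S||\cU|$ members.

\begin{theorem}
Every system $X$ of finite topological entropy has a principal zero-dimensional extension.
\end{theorem}

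\begin{proof}
For $k=1,2,\dots$ choose the following, in this order:
\begin{enumerate}
\item A finite open cover $\cU_k$ of $X$ by sets of diameter less than $1/k$. For $k>1$, take it so fine that the closures of its members refine each of the covers $\cV_{k-1,S}$.
\item A block code $w\mapsto\mathcal T_k(w)$ from $W$ to tilings whose shapes satisfy $\log(|S||\cU_k|)\le|S|/k$.
\item For each of these shapes, a finite open refinement $\cV_{k,S}$ of $\cU_k^S$ in which no point lies in the closures of more than $2^{|S|/k}$ members.
\end{enumerate}
Let $Y_k$ consist of the triples $(x,w,y)$ with $x\in X$ and $w\in W$, where $y$ is blank off the centers of $\mathcal T_k(w)$, and for every tile $Sc$ the symbol $y_c$ is a member of $\cV_{k,S}$ whose closure contains $cx$. This is a system, and it factors onto $X\times W$.

As $\cV_{k,S}$ refines $\cU_k^S$, a block code applied to $(w,y)$ selects, for every $g$, a member of $\cU_k$ whose closure contains $gx$. By (1), this selection in turn determines an admissible symbol at each center of $\mathcal T_{k-1}(w)$. We obtain continuous equivariant maps $Y_k\to Y_{k-1}$ that preserve $x$ and $w$. Let $X'$ be their inverse limit. It maps onto $X$ by compactness. The symbolic coordinates of level $k$ locate $x$ to within $1/k$. So $X'$ embeds in a countable product of full shifts, and it is zero-dimensional.

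Let $\mu'\in\M(X')$ have images $\nu_k$ on $Y_k$ and $\mu$ on $X$. The tiles of $\mathcal T_k(w)$ with centers in a F\o lner set $F_i$ have total size at most $(1+o(1))|F_i|$, uniformly in $w$. By (3), given $(x,w)$ there are at most $2^{(1+o(1))|F_i|/k}$ possible blocks $y|_{F_i}$. The Abramov--Rokhlin formula \cite{WZ} expresses $h(\nu_k)$ as the entropy of its image on $X\times W$, which is $h(\mu)$, plus
$$
\lim_i\frac1{|F_i|}H_{\nu_k}\bigl(y|_{F_i}\bigm|x,w\bigr)\le\frac1k.
$$
Hence $h(\mu')=\lim_kh(\nu_k)=h(\mu)$.
\end{proof}

\end{document}
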